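\documentclass[nofootinbib,amsmath,amssymb,aps,onecolumn,prd]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eb}{\bar\epsilon}

\begin{document}

\title{Global superpotentials and attractors of chiral cosmological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the superpotential method to Chiral Cosmological Models (CCMs) with a prescribed potential $V\geqslant0$ and an arbitrary complete Riemannian target space. A necessary and sufficient condition for a global Lipschitz superpotential is found, together with a variational formula for it. For $V>0$ we prove that this superpotential has a Lipschitz gradient if the sectional curvature of the target space is at most $\kappa$ and $V_{;AB}\leqslant\mu_*(\kappa)Vh_{AB}$ in Planck units. The constant $\mu_*(\kappa)$ is explicit and is optimal for every $\kappa\leqslant0$. It equals $2/3$ for a flat target space and $3/4$ for one field. Under this condition a model with $K$ fields has a globally defined $K$-parametric set of exact first-order solutions, and this set attracts every expanding spatially flat solution at an explicit rate. The attractor theorem also applies to explicit solutions obtained earlier by reconstruction.
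\end{abstract}

\maketitle

\section{Introduction}

Many descriptions of inflation and dark energy involve several scalar fields. In the Einstein frame they take the form of Chiral Cosmological Models (CCMs), which are specified by a target space metric $h_{AB}$ and a potential $V$. The Friedmann equations of a CCM can be integrated completely only in special cases (see, for example,~\cite{IV}). A standard way to simplify them is to regard the Hubble parameter as a function $W$ of the fields, called the superpotential~\cite{SB}. The fields then follow the gradient flow of $W$.

Chervon, Fomin, Pozdeeva, Sami and Vernov~\cite{CFPSV} developed this method for CCMs with $K$ fields. They choose $W$ and compute $V$ from it. For a class of diagonal metrics and a sum-separable $W$ they obtain a $K$-parametric set of solutions in quadratures. Two questions remain. Does a superpotential exist when the potential is given in advance? How is the $K$-parametric set related to the general solution, which has $2K$ parameters?

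Partial answers are known. A superpotential can be constructed near a regular piece of a trajectory, but it may become multivalued when continued~\cite{ST,Nitti,DTV}. At a critical point of $W$ the masses must obey the analogue $m^2\leqslant 9H^2/4$ of the Breitenlohner--Freedman bound~\cite{Townsend,DTV}. For one field, \'Alvarez, Mart\'inez Alonso, Medina and V\'azquez~\cite{Alvarez} proved the existence of a separatrix at large field values for monotonic potentials with $V'/V\to\lambda<\sqrt6$, and gave a growth criterion that excludes it. Kinetic domination of the other one-field solutions was studied in~\cite{Handley}. The usual attractor arguments compare neighbouring solutions~\cite{SB,LPB,GUV}, and the stability of particular two-field solutions was analysed in~\cite{ABV}. On the mathematical side, Arnaud, Su and Zavidovique~\cite{ASZ} proved that a damped Tonelli system on a torus has a Lipschitz Lagrangian graph as its global attractor if it has no conjugate points. That theorem assumes both compactness and the absence of conjugate points.

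The goal of this paper is to answer both questions globally, with conditions stated directly in terms of $h_{AB}$ and $V$. The main result is the optimal bound on the Hessian of $V$ that guarantees a single-valued differentiable superpotential on the whole target space. It requires no symmetry, separability, compactness or slow-roll approximation.

Several tools are borrowed. The description of cosmologies as Lorentzian geodesics is taken from Townsend and Wohlfarth~\cite{TW}. Our superpotential is, up to a factor $a^3$, the cosmological time function of Andersson, Galloway and Howard~\cite{AGH} for this geometry, and the existence proof adapts their idea. The resulting formula is of the type used for discounted Hamilton--Jacobi equations~\cite{DFIZ,MS}. For anti-de Sitter vacua, Engelhardt and Nally~\cite{EN} recently constructed weak superpotentials by a related extremization over paths.

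In Section~\ref{sec2} we fix the notation. The existence criterion is proved in Section~\ref{sec3}. In Section~\ref{sec4} we obtain differentiable superpotentials, and in Section~\ref{sec5} we show that the bound found there cannot be improved. Section~\ref{sec6} contains the attractor theorem and Section~\ref{sec7} contains examples. Section~\ref{sec8} is a summary.

\section{Chiral cosmological models and the superpotential equation}
\label{sec2}

We set $M_{Pl}=1$ and consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12h_{AB}\,g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^B-V(\phi)\right].
\end{equation}
The target space $(M,h)$ is a smooth, connected, complete Riemannian manifold of dimension $K$, with distance $d$. The potential is smooth, nonnegative and not identically zero. Norms, scalar products, gradients $\nabla$, Hessians $\nabla^2$ and covariant derivatives $D$ refer to $h$.

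For an expanding spatially flat Friedmann universe, with $\pi=\dot\phi$, the equations are
\begin{equation}\label{eom}
3H^2=\frac12|\pi|^2+V,\qquad \dot H=-\frac12|\pi|^2,\qquad D_t\pi+3H\pi+\nabla V=0 .
\end{equation}
Let $N=\ln a$, let a prime on a function of time denote $d/dN$, and put $u=\phi'$ and $\epsilon=|u|^2/2$. If $V>0$, then $\epsilon<3$ and
\begin{equation}\label{eomN}
H^2=\frac{V}{3-\epsilon},\qquad D_Nu=-(3-\epsilon)(u+\nabla\ln V).
\end{equation}
Since $|u|<\sqrt6$ and $M$ is complete, solutions of~(\ref{eomN}) exist for all $N$.

A superpotential is a positive solution of
\begin{equation}\label{HJ}
V=3W^2-2|\nabla W|^2 .
\end{equation}
We include the constant $C_W$ of~\cite{CFPSV} in $W$. The associated first-order system is
\begin{equation}\label{flow}
\pi=-2\nabla W,\qquad H=W(\phi).
\end{equation}

We need one elementary fact. For a smooth positive function $U$ on $M$,
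\begin{equation}\label{grad}
\nabla^2U\leqslant\mu Uh\quad\Longrightarrow\quad|\nabla U|\leqslant\sqrt\mu\,U .
\end{equation}
Indeed, along a unit-speed geodesic the logarithmic derivative $p$ of $U$ obeys $dp/ds\leqslant\mu-p^2$. If $p<-\sqrt\mu$ at some point, then $p$ reaches $-\infty$ at a finite distance, which is impossible. Reversing the geodesic gives $p\leqslant\sqrt\mu$.

\section{The superpotential for a given potential}
\label{sec3}

For $|u|\leqslant\sqrt6$ put $L(x,u)=\sqrt{V(x)(3-|u|^2/2)}$. We define
\begin{equation}\label{Wstar}
W_*(x)=\sup_{\gamma(0)=x,\ |\gamma'|\leqslant\sqrt6}\ \int_{-\infty}^0\e^{3N}L(\gamma,\gamma')\,dN,
\qquad
\Phi(x)=\sup_{c(0)=x,\ |dc/ds|\leqslant1}\ \int_0^\infty\e^{-\sqrt6\,s}\,V(c(s))\,ds ,
\end{equation}
where the suprema are over Lipschitz curves in $M$.

\begin{theorem}\label{T1}
The following conditions are equivalent: (i) $\Phi$ is finite at some point; (ii) $W_*$ is finite at some point; (iii) there is a locally Lipschitz $Z>0$ with $3Z^2-2|\nabla Z|^2\geqslant V$ almost everywhere. If they hold, then:

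(a) $W_*$ is the smallest such $Z$, it satisfies~(\ref{HJ}) wherever it is differentiable, and $\Phi/\sqrt6\leqslant W_*^2\leqslant2\Phi/\sqrt6$.

(b) Every $x\in M$ is the endpoint of a solution of~(\ref{eom}) defined for $-\infty<N\leqslant0$. Along it $H=W_*(\phi)$, and $\pi=-2\nabla W_*$ wherever $W_*$ is differentiable.

(c) If $V>0$, then $W_*$ is locally semiconvex.

(d) Any $C^1$ superpotential with $\sup 2|\nabla W|^2/W^2<3$ equals $W_*$.
\end{theorem}

Thus a global Lipschitz superpotential exists if and only if $\Phi$ is finite. This is the case for every potential with $V\leqslant C\e^{\lambda d(x_0,\cdot)}$ and $\lambda<\sqrt6$.

\subsection{The existence criterion}

Let $Z$ satisfy (iii) and put $m=\sqrt{(3Z^2-V)/2}$. This function is continuous and $|\nabla Z|\leqslant m$ almost everywhere. Hence $|(Z\circ\gamma)'|\leqslant m|\gamma'|$ almost everywhere on any Lipschitz curve. The Cauchy--Schwarz inequality gives $m|u|+L\leqslant\sqrt{6m^2+3V}=3Z$, so
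\begin{equation}\label{sub}
\left(\e^{3N}Z(\gamma)\right)'\geqslant\e^{3N}\left(3Z-m|\gamma'|\right)\geqslant\e^{3N}L(\gamma,\gamma').
\end{equation}
Integration gives $W_*\leqslant Z$. Also, $(6Z^2-V)^2-24Z^2m^2=V^2$ implies $\sqrt6Z^2-2Zm\geqslant V/\sqrt6$. Integrating the derivative of $\e^{-\sqrt6s}Z^2$ along a curve $c$, we get $\Phi\leqslant\sqrt6Z^2$. So (iii) implies (i).

Next, take a curve $\gamma$ in~(\ref{Wstar}) and put $n=-N$, $v=|\gamma'|/\sqrt6$ and $\ell=\int_0^nv\,dn$. Then
\begin{equation}
\left(\int_0^\infty\e^{-3n}L\,dn\right)^2\leqslant3\int_0^\infty\e^{-3(n-\ell)}(1-v)\,dn\int_0^\infty\e^{-3(n+\ell)}V(1+v)\,dn .
\end{equation}
The first integral on the right is at most $1/3$. In the parameter $s=\sqrt{3/2}\,(n+\ell)$ the curve has speed $2v/(1+v)\leqslant1$, so the second is at most $2\Phi/\sqrt6$. Thus $W_*^2\leqslant2\Phi/\sqrt6$, and (i) implies (ii).

Finally, splitting the integral in~(\ref{Wstar}) gives, for every $n>0$,
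\begin{equation}\label{DP}
W_*(x)=\sup_\gamma\left\{\e^{-3n}W_*(\gamma(-n))+\int_{-n}^0\e^{3N}L\,dN\right\}.
\end{equation}
A geodesic traversed at speed $\sqrt6$ shows that $W_*(x)\geqslant\e^{-\sqrt{3/2}\,d(x,y)}W_*(y)$. Under (ii), $W_*$ is therefore finite, positive and locally Lipschitz. At a point of differentiability, short geodesics in~(\ref{DP}) give $3W_*\geqslant L(x,u)-\ip{\nabla W_*}{u}$ for all $|u|\leqslant\sqrt6$. The maximum of the right-hand side is $\sqrt{3V+6|\nabla W_*|^2}$. So $Z=W_*$ satisfies (iii). We have proved the equivalence and all of (a) except Eq.~(\ref{HJ}).

\subsection{Exact solutions and uniqueness}

Assume first that $V>0$, and equip $\mathbb R\times M$ with the Lorentzian metric
\begin{equation}\label{Jac}
\mathcal G=3V\e^{6N}\left(-dN^2+h/6\right).
\end{equation}
The curves in~(\ref{Wstar}) are its causal curves, and $\int\e^{3N}L\,dN$ is their length. The geodesic equation is $D_N(\e^{3N}Hu)=-\e^{3N}\nabla V/H$ with $H^2=V/(3-\epsilon)$, which is~(\ref{eom}).

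Since $h$ is complete, $\mathcal G$ is globally hyperbolic. We use the following standard consequences~\cite{BEE}. The Lorentzian distance $d_{\mathcal G}$ is finite and continuous, and is attained between causally related points. Maximizing curves are unbroken geodesics. A maximizing timelike geodesic has no pair of conjugate points in its interior.

Put $T(N,x)=\e^{3N}W_*(x)$. By~(\ref{DP}), $T(q)\geqslant T(p)+d_{\mathcal G}(p,q)$ whenever $p$ is in the causal past of $q$. By compactness, equality holds for some $p$ lying one e-fold before $q$. For $Z=W_*$ we have $3Z>\sqrt6\,m$, so by~(\ref{sub}) $T$ increases strictly along causal curves. Hence $d_{\mathcal G}(p,q)>0$ for this $p$, and the maximizing geodesic from $p$ to $q$ is timelike.

Start from $q=(0,x)$ and repeat this step. We get a curve, defined for all $N\leqslant0$, whose length between any two points equals the increment of $T$. It is therefore a maximizing timelike geodesic, and so it solves~(\ref{eom}).

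Let $r$ be a point of this geodesic and $p$ a slightly earlier one. Add to $T(p)$ the length of the short geodesic from $p$ to a variable point near $r$. This gives a smooth function that touches $T$ from below at $r$. By the first variation formula, its differential at $r$ is
\begin{equation}
\e^{3N}\left(3H\,dN-\tfrac12\ip{\pi}{d\phi}\right).
\end{equation}
Since $\partial_NT=3\e^{3N}W_*$, we get $H=W_*(\phi)$ along the geodesic.

For $x$ in a compact set, $3-\epsilon=V/W_*^2$ is bounded away from zero at the endpoint. The terminal directions thus lie in a compact set of timelike directions. We can then take $p$ a fixed small number of e-folds earlier, and the touching functions have uniformly bounded second derivatives. This proves (c).

If $V$ has zeros, apply this construction to $V+\delta$. The corresponding superpotential lies between $W_*$ and $W_*+\sqrt{\delta/3}$. On a finite interval of $N$ the solutions stay in a compact set, on which $H\geqslant\min W_*>0$. A subsequence therefore converges, as $\delta\to0$, to a solution of~(\ref{eom}) with $H=W_*(\phi)$.

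In both cases, at a point where $W_*$ is differentiable, Eqs.~(\ref{eom}) give $|\pi|=2m$ and $\ip{\nabla W_*}{\pi}=-|\pi|^2/2$. Since $|\nabla W_*|\leqslant m$, this forces $|\nabla W_*|=m$ and $\pi=-2\nabla W_*$. This completes (a) and (b).

To prove (d), let $2|\nabla W|^2\leqslant\eb W^2$ with $\eb<3$. Follow an integral curve of $\gamma'=-2\nabla W/W$ backwards from $x$. Along it $(\e^{3N}W)'=\e^{3N}L$ and $\e^{3N}W\leqslant\e^{(3-\eb)N}W(x)\to0$ as $N\to-\infty$. Hence $W\leqslant W_*$. The opposite inequality follows from (a), and Theorem~\ref{T1} is proved.

\section{Differentiable superpotentials}
\label{sec4}

\subsection{The critical value of the Hessian}

The function $W_*$ may have kinks, at which different solutions meet. We now find a condition that excludes them. Let $\kappa$ be an upper bound for the sectional curvature of $M$. Put $\kappa_0=(15\sqrt{17}-63)/4\approx-0.288$ and
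\begin{equation}\label{mustar}
\mu_*(\kappa)=\begin{cases}
3/4, & \kappa\leqslant-3/8,\\[2pt]
\sqrt{-6\kappa}+2\kappa, & -3/8\leqslant\kappa\leqslant\kappa_0,\\[2pt]
\dfrac29\left[15+4\kappa-\sqrt{(15+4\kappa)^2-81}\right], & \kappa\geqslant\kappa_0 .
\end{cases}
\end{equation}
This function is continuous and nonincreasing, with $\mu_*(\kappa_0)=6\sqrt{17}-24\approx0.739$ and $\mu_*(0)=2/3$. In this section we take $\kappa\geqslant-3/8$, since a smaller bound can be replaced by $-3/8$. For $K=1$ the curvature bound is vacuous and we take $\kappa=-3/8$.

The values~(\ref{mustar}) come from the polynomial
\begin{equation}\label{F}
F_\mu(y,\epsilon)=y^2-(3-\epsilon)y+(3-\epsilon)\mu+2\kappa\epsilon .
\end{equation}
We call $\beta\in(0,3/2]$ \emph{admissible} for $\mu>0$ if $F_\mu(\beta,\epsilon)\leqslant0$ for $0\leqslant\epsilon\leqslant\mu/2$. The inequality at $\epsilon=0$ implies $\beta\geqslant\mu$.

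For $-3/8\leqslant\kappa\leqslant\kappa_0$, put $\beta_*=\sqrt{-6\kappa}$. Then
\begin{equation}\label{F1}
F_{\mu_*}(y,\epsilon)=(y-\beta_*)(y+\beta_*-3+\epsilon),\qquad \frac{6-\mu_*}{4}\leqslant\beta_*\leqslant\frac32 .
\end{equation}
For $\kappa\geqslant\kappa_0$, the number $\mu_*$ is the smaller root of $(6-\mu)(6-9\mu)=16\kappa\mu$. Putting $\beta_*=(6-\mu_*)/4$, we get
\begin{equation}\label{F2}
F_{\mu_*}(y,\mu_*/2)=(y-\beta_*)^2,\qquad F_{\mu_*}(\beta_*,0)=\frac{\mu_*^2+48\mu_*-36}{16}\leqslant0 .
\end{equation}
The polynomial $F_\mu$ is affine in $\epsilon$ and increases with $\mu$. So in both cases $\beta_*$ is admissible for every $\mu\leqslant\mu_*$.

\begin{theorem}\label{T2}
Let the sectional curvature of $M$ be at most $\kappa$, let $V>0$, and let
\begin{equation}\label{eta}
\nabla^2V\leqslant\mu Vh,\qquad 0<\mu\leqslant\mu_*(\kappa).
\end{equation}
Then $W_*$ is finite, has a locally Lipschitz gradient, and satisfies~(\ref{HJ}) everywhere. With $\eb=\mu/2$ and any admissible $\beta$,
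\begin{equation}\label{bounds}
\frac V3\leqslant W_*^2\leqslant\frac V{3-\eb},\qquad 2|\nabla W_*|^2\leqslant\eb\,W_*^2,\qquad 2\nabla^2W_*\leqslant\beta W_*h\quad\text{almost everywhere}.
\end{equation}
Exactly one solution of~(\ref{flow}) with $W=W_*$ passes through each point of $M$ at $N=0$. It exists for all $N$ and solves~(\ref{eom}).
\end{theorem}

No lower bound on the Hessian or the curvature is assumed. The bound $|\nabla V|\leqslant\sqrt\mu\,V$ follows from~(\ref{grad}).

\subsection{An auxiliary model with dust}

Assume first that $V$ is bounded. We add dust of density $\rho$ and show that the corresponding Hubble function relaxes to $W_*$ without forming kinks. Consider the system
\begin{equation}\label{dust}
\dot\phi=\pi,\qquad D_t\pi=-3w\pi-\nabla V,\qquad\dot w=-\frac12\left(|\pi|^2+\rho\right),\qquad\rho\equiv3w^2-V-\frac12|\pi|^2 .
\end{equation}
For each $x\in M$ take the initial data $\phi=x$, $w=w_0(x)$ and $\pi=-2\nabla w_0(x)$, where $w_0=\sqrt{V/(3-\eb)}$.

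By~(\ref{grad}), $2|\nabla w_0|^2\leqslant\eb w_0^2$, so $\rho(0)\geqslant0$. Equations~(\ref{dust}) give $\dot\rho=-3w\rho$, so $\rho\geqslant0$ at all times. It follows that $w$ is positive and nonincreasing, and that $|\pi|\leqslant\sqrt6\,w_{\max}$, where $w_{\max}=\sup w_0$. The solutions therefore exist for all $t\geqslant0$.

Whenever $w^2\geqslant V/(3-\eb)$, we have
\begin{equation*}
|\pi|^2+\rho=\tfrac12|\pi|^2+3w^2-V\geqslant\tfrac12|\pi|^2+\tfrac12\mu w^2\geqslant\sqrt\mu\,|\pi|w ,
\end{equation*}
and hence $\frac{d}{dt}\ln(w^2/V)\leqslant-(|\pi|^2+\rho)/w+\sqrt\mu\,|\pi|\leqslant0$. So $w^2\leqslant V/(3-\eb)$ for all $t\geqslant0$. Writing $|\pi|^2=2\epsilon w^2$ and $\rho=\sigma w^2$, we obtain
\begin{equation}\label{tri}
V=(3-\epsilon-\sigma)w^2,\qquad\epsilon\geqslant0,\qquad\sigma\geqslant0,\qquad\epsilon+\sigma\leqslant\eb .
\end{equation}

Now vary the initial point $x$. Let $J=\delta\phi$ and $P=D_tJ$. The quantity $\alpha=\delta w+\ip\pi J/2$ obeys $\dot\alpha=-3w\alpha$ and vanishes initially, so
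\begin{equation}\label{contact}
\delta w=-\tfrac12\ip\pi J .
\end{equation}
With $\mathcal R$ the curvature tensor of $h$, the linearized field equation becomes
\begin{equation}
D_tP=-3wP+\tfrac32\ip\pi J\pi-\nabla^2V\cdot J-\mathcal R(J,\pi)\pi .
\end{equation}
For $Q=\ip JP+\beta w|J|^2$ this gives the identity
\begin{equation}\label{key}
\dot Q+3wQ=|P+\beta wJ|^2+\left[\beta(3-\beta)w^2+\beta\dot w\right]|J|^2-\nabla^2V(J,J)-\ip{\mathcal R(J,\pi)\pi}{J}+\tfrac32\ip\pi J^2 .
\end{equation}
The curvature bound reads $\ip{\mathcal R(J,\pi)\pi}{J}\leqslant\kappa\left(|\pi|^2|J|^2-\ip\pi J^2\right)$. Since $\kappa+3/2>0$, the last two terms of~(\ref{key}) sum to at least $-\kappa|\pi|^2|J|^2$. Using~(\ref{eta}) and~(\ref{tri}), we get
\begin{equation}
\dot Q+3wQ\geqslant B(\epsilon,\sigma)\,w^2|J|^2,\qquad
B=\beta(3-\beta)-\beta\left(\epsilon+\frac\sigma2\right)-\mu(3-\epsilon-\sigma)-2\kappa\epsilon .
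\end{equation}
The function $B$ is affine. At the vertices of the triangle~(\ref{tri}) it equals
\begin{equation*}
B(0,0)=-F_\mu(\beta,0),\qquad B(\eb,0)=-F_\mu(\beta,\eb),\qquad B(0,\eb)=-\left(1-\frac\eb3\right)F_\mu(\beta,0)+\frac{\eb\beta(3-2\beta)}6 .
\end{equation*}
All three values are nonnegative, so $B\geqslant0$ on the triangle. Initially $P=-2\nabla^2w_0\cdot J$, and~(\ref{eta}) implies $2\nabla^2w_0\leqslant\mu w_0h$. Thus $Q(0)\geqslant(\beta-\mu)w_0|J|^2\geqslant0$, and therefore $Q\geqslant0$ for all $t\geqslant0$.

The inequality $Q\geqslant0$ gives $|J(t)|\geqslant\e^{-\beta w_{\max}t}|J(0)|$. So the map $x\mapsto\phi(t)$ is a local diffeomorphism. It moves points by a bounded distance, hence it is proper and is a covering map. It is homotopic to the identity, hence it is a diffeomorphism.

We can therefore regard $w$ at time $t$ as a smooth function $w_t$ on $M$. By~(\ref{contact}), $\pi=-2\nabla w_t$. The inequalities~(\ref{tri}) and $Q\geqslant0$ now read
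\begin{equation}\label{wt}
V+2|\nabla w_t|^2\leqslant3w_t^2\leqslant\frac{3V}{3-\eb},\qquad2\nabla^2w_t\leqslant\beta w_th .
\end{equation}

\subsection{The limit of vanishing dust}

Let us prove that $w_t\to W_*$ pointwise. By~(\ref{wt}) and Theorem~\ref{T1}(a), $W_*\leqslant w_t$.

For the opposite bound, take the solution of~(\ref{dust}) that reaches $x$ at time $t$. Parametrize it by $N\in[-n,0]$, where $dN=w\,dt$. Along it $w\geqslant c\equiv\sqrt{V(x)/3}$, so $n\geqslant ct$. By~(\ref{tri}), $L\geqslant(3-\epsilon-\sigma)w$, and hence
\begin{equation}
(\e^{3N}w)'=\e^{3N}w\left(3-\epsilon-\frac\sigma2\right)\leqslant\e^{3N}L+\frac{\e^{3N}\rho}{2w}.
\end{equation}
The product $\e^{3N}\rho$ is constant and is at most $3w_{\max}^2\e^{-3n}$. Therefore
\begin{equation}
w_t(x)\leqslant W_*(x)+\e^{-3n}\left(w_{\max}+\frac{3nw_{\max}^2}{2c}\right),
\end{equation}
and the last term tends to zero as $t\to\infty$.

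By~(\ref{wt}), the second derivatives of $w_t$ in any chart are bounded above, locally uniformly and independently of $t$. So $W_*$ is locally semiconcave. It also inherits the first bound in~(\ref{bounds}), and it inherits the third as a distributional inequality along geodesics.

If $V$ is unbounded, replace it by $V_j=V/(1+V/j)$. This is an increasing concave function of $V$ with $V\,dV_j/dV\leqslant V_j$, so it satisfies~(\ref{eta}) with the same $\mu$. Since $V_j$ increases to $V$, formula~(\ref{Wstar}) shows that the corresponding superpotentials increase to $W_*$. The bounds just obtained are locally uniform in $j$ and pass to the limit.

By Theorem~\ref{T1}(c), $W_*$ is also locally semiconvex. A function that is both semiconvex and semiconcave, with linear modulus, has a locally Lipschitz gradient~\cite{CS}. So Eq.~(\ref{HJ}) holds everywhere, and it gives the second bound in~(\ref{bounds}).

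The vector field $-2\nabla W_*/W_*$ is bounded and locally Lipschitz, so its integral curves are unique and exist for all $N$. To the past of any of its points, such a curve coincides with the solution of Theorem~\ref{T1}(b). Hence it solves~(\ref{eom}). Theorem~\ref{T2} is proved.

\section{Optimality of the critical value}
\label{sec5}

\begin{theorem}\label{T3}
Let $K\geqslant2$, $\kappa\leqslant0$ and $\mu>\mu_*(\kappa)$. On the simply connected space of constant curvature $\kappa$ there is a bounded smooth $V>0$ with $\nabla^2V\leqslant\mu Vh$ for which $W_*$ fails to be differentiable at some point. The same holds on the line for $\mu>3/4$.
\end{theorem}

By Theorem~\ref{T1}(d), these models have no $C^1$ superpotential with $\sup2|\nabla W|^2/W^2<3$.

\subsection{The potential}

Put $k=\sqrt{-\kappa}$ and $\lambda=\sqrt{\mu_*}$, and fix $\mu_1\in(\mu_*,\mu)$. Write the metric as
\begin{equation}
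h=d\psi^2+\e^{2k\psi}|d\xi|^2=d\psi^2+|d\eta-k\eta\,d\psi|^2,\qquad\eta=\e^{k\psi}\xi\in\mathbb R^{K-1}.
\end{equation}
Then $\nabla^2\psi=kh_\perp$, where $h_\perp=h-d\psi^2$.

Choose a smooth concave $f(\psi)$ with $f=0$ for $\psi\leqslant0$ and $f_{,\psi}=-\lambda$ for $\psi\geqslant1$. Choose $G(r)$ with $G(0)=0$ and $dG/dr=r\,\omega(r)$, where $\omega$ is smooth and nonincreasing, equals $1$ near $0$, and vanishes for $r\geqslant1$. The Euclidean Hessian of $G(|\eta|)$ is then at most the identity, with equality at $\eta=0$. We set
\begin{equation}
V=\e^{f+\theta},\qquad\theta=\delta^2\left(\mu_1-kf_{,\psi}\right)G(|\eta|/\delta).
\end{equation}
This potential is positive and bounded.

In the coordinates $(\psi,\eta)$ the metric coefficients do not depend on $\psi$. For $|\eta|\geqslant\delta$ the function $\theta$ depends only on $\psi$. Hence, uniformly on $M$, we have $|\nabla\theta|=O(\delta)$ and $\nabla^2\theta\leqslant(\mu_1-kf_{,\psi})h_\perp+O(\delta)h$. Therefore
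\begin{equation}
\frac{\nabla^2V}{V}\leqslant\left(f_{,\psi\psi}+f_{,\psi}^2\right)d\psi^2+\mu_1h_\perp+O(\delta)h\leqslant\mu h
\end{equation}
for small $\delta$. On the axis $\eta=0$, the transverse part of $\nabla^2V/V$ is exactly $\mu_1h_\perp$.

\subsection{Conjugate points on the axis}

Suppose that $W_*$ is differentiable everywhere. It is invariant under $\eta\to-\eta$, so on the axis its gradient is tangent to the axis. The maximizing solution of Section~\ref{sec3} that ends at $(\psi_1,0)$ therefore lies on the axis. There it obeys $u'=-(3-\epsilon)(u+f_{,\psi})$.

Along this solution $H=W_*$ is bounded and $(\ln H)'=-\epsilon$. So $\epsilon$ is integrable over $N\leqslant0$. Since $\epsilon'$ is bounded, $\epsilon\to0$ as $N\to-\infty$. It follows that $|u|\leqslant\lambda$ at all times. During the last $(\psi_1-1)/\lambda$ e-folds we have $\psi\geqslant1$, and $u$ approaches $\lambda$ exponentially at a rate bounded below independently of $\psi_1$.

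Thus the solution has an infinitely long early stage with $\epsilon$ as close to $0$ as we wish. For large $\psi_1$ it also has an arbitrarily long final stage with $\epsilon$ as close to $\mu_*/2$ as we wish.

By~(\ref{eomN}), a transverse perturbation $\chi$, measured in a parallel frame, satisfies
\begin{equation}
\chi''+(3-\epsilon)\chi'+\left[(3-\epsilon)\mu_1+2\kappa\epsilon\right]\chi=0 .
\end{equation}
For $y=-\chi'/\chi$ this becomes
\begin{equation}
y'=F_{\mu_1}(y,\epsilon)=F_{\mu_*}(y,\epsilon)+(3-\epsilon)(\mu_1-\mu_*).
\end{equation}
If $y$ runs from $-\infty$ to $+\infty$, then $\chi$ has two zeros, and these are conjugate points of the metric~(\ref{Jac}). On any closed range of $y$ where $F_{\mu_1}(y,\epsilon_0)>0$, we have $y'\geqslant\mathrm{const}\,(1+y^2)>0$ for $\epsilon$ near $\epsilon_0$. Such a range is crossed in a bounded number of e-folds. There are three cases.

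If $\kappa\leqslant-3/8$, then $F_{\mu_1}(y,0)=(y-3/2)^2+3(\mu_1-3/4)>0$ for all $y$. Conjugate points occur in the early stage.

If $\kappa\geqslant\kappa_0$, then $F_{\mu_1}(y,\mu_*/2)>0$ for all $y$ by~(\ref{F2}). Conjugate points occur in the final stage.

If $-3/8<\kappa<\kappa_0$, we use~(\ref{F1}) three times. First, $F_{\mu_1}(y,0)>0$ for $y\leqslant\beta_*$, so $y$ passes from $-\infty$ to $\beta_*$ in the early stage. Second, $F_{\mu_1}(\beta_*,\epsilon)>0$ for all $\epsilon<3$, so $y$ cannot return below $\beta_*$. Third, $F_{\mu_1}(y,\mu_*/2)>0$ for $y\geqslant\beta_*$, so $y$ reaches $+\infty$ during the final stage at the latest.

In each case a maximizing geodesic has a pair of conjugate points in its interior, which is impossible.

For $K=1$ take $V=\exp[\delta^2\mu_1G(|\phi|/\delta)]$. If $W_*$ were differentiable at $0$, the maximizing solution ending there would be $\phi\equiv0$, by symmetry. The first case applies to it. Theorem~\ref{T3} is proved.

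\section{The first-order solutions as an attractor}
\label{sec6}

The next result applies both to $W_*$ and to superpotentials chosen by hand. It needs no curvature assumption.

\begin{theorem}\label{T4}
Let $W$ be a superpotential with a locally Lipschitz gradient, and suppose that
\begin{equation}\label{hyp}
2\nabla^2W\leqslant\beta Wh\ \ \text{almost everywhere},\qquad2|\nabla W|^2\leqslant\eb W^2,\qquad\beta\geqslant0,\qquad\beta+2\eb<3 .
\end{equation}
Put $\nu=3-\beta-\eb$. Every expanding solution of~(\ref{eom}) has the following properties.

(a) As $a\to\infty$, $\ |H/W-1|+|u+2\nabla W/W|=O(a^{-\nu})$.

(b) If $\nu>\beta$, there is exactly one solution $\hat\phi$ of~(\ref{flow}) with $d(\phi(N),\hat\phi(N))=O(a^{-\nu})$.

(c) Either the solution satisfies~(\ref{flow}) at all times, or $\epsilon\to3$ as $a\to0$.
\end{theorem}

Under the assumptions of Theorem~\ref{T2}, conditions~(\ref{hyp}) hold for $W_*$, with $\beta+2\eb\leqslant9/4$ and $\nu\geqslant9/8$. Part (b) applies if, in addition, $\mu<\mu_*(\kappa)$ and $\mu<6\sqrt{17}-24$. In that case $F_\mu((6-\mu)/4,\epsilon)<0$ at $\epsilon=0$ and at $\epsilon=\mu/2$. So some $\beta<(6-\mu)/4$ is admissible, and this inequality is equivalent to $\nu>\beta$.

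\subsection{A monotonic quantity}

By~(\ref{hyp}), $V>0$. By Theorem~\ref{T1}(d), $W=W_*$, so solutions of~(\ref{flow}) solve~(\ref{eom}), as at the end of Section~\ref{sec4}. For an arbitrary solution of~(\ref{eom}), put
\begin{equation}
z=\pi+2\nabla W,\qquad\Delta=\frac{|z|}{H+W}\leqslant\sqrt6,\qquad r=\frac WH .
\end{equation}
Equation~(\ref{HJ}), its gradient and~(\ref{eom}) give
\begin{gather}
6(H^2-W^2)=\ip z{\pi-2\nabla W}=|z|^2-4\ip z{\nabla W},\label{HW}\\
D_tz=-3Hz+6(H-W)\nabla W+2\nabla^2W\cdot z,\\
\frac d{dt}(H+W)=\ip z{\nabla W}-3(H^2-W^2)-4|\nabla W|^2 .
\end{gather}
The first two equations imply
\begin{equation}
\ip z{D_tz}\leqslant\left(-3H+\beta W+\frac{\ip z{\nabla W}}{H+W}\right)|z|^2 ,
\end{equation}
where we dropped the term $-4\ip z{\nabla W}^2/(H+W)$. Combining this with the third equation, we get
\begin{equation}\label{Delta}
(\Delta^2)'\leqslant-2r\left(3-\beta-\frac{2\eb r}{1+r}\right)\Delta^2\leqslant-2(3-\beta-2\eb)\,r\,\Delta^2 .
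\end{equation}

This computation is valid wherever $\nabla W$ is differentiable. The flow of~(\ref{eomN}) is smooth. By the theorems of Rademacher and Fubini, almost every solution therefore meets the exceptional set only at a null set of times. The integrated form of~(\ref{Delta}) holds for these solutions, and hence for all solutions by continuity.

\subsection{The asymptotic behaviour}

We have $r^2=(3-\epsilon)/(3-2|\nabla W|^2/W^2)$, so
\begin{equation}\label{r}
\frac{3-\epsilon}3\leqslant r^2\leqslant\frac{3}{3-\eb},\qquad(\ln r)'=\epsilon+\frac{\ip{\nabla W}u}W\geqslant\epsilon-\sqrt{\epsilon\eb}.
\end{equation}
If $r^2\leqslant1-\eb/3$, then $\epsilon\geqslant\eb$ and $r$ is nondecreasing. So $r$ is bounded away from zero for $N\geqslant0$. By~(\ref{Delta}), $\Delta$ decays exponentially in $N$.

Equation~(\ref{HW}) gives $|H-W|\leqslant|z|/\sqrt6$, so $r-1=O(\Delta)$. The first inequality in~(\ref{Delta}) then reads $(\Delta^2)'\leqslant[-2\nu+O(\Delta)]\Delta^2$. The error term is integrable, so $\Delta=O(\e^{-\nu N})$. This proves (a).

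To prove (b), put $Y=2\ln W$ and $\zeta=u+\nabla Y$. Solutions of~(\ref{flow}) are the integral curves of $\hat\phi'=-\nabla Y$, and $\nabla^2Y\leqslant\beta h$. Let $\mathcal D(N)$ be the distance between $\phi(N)$ and such a curve. The first variation of arc length along a minimizing geodesic gives $-\mathcal D'\leqslant\beta\mathcal D+|\zeta|$ almost everywhere.

Let $\hat\phi_n$ be the integral curve with $\hat\phi_n(n)=\phi(n)$. By (a) and $\nu>\beta$, for $0\leqslant N\leqslant n$,
\begin{equation}
d(\phi(N),\hat\phi_n(N))\leqslant\int_N^n\e^{\beta(s-N)}|\zeta(s)|\,ds\leqslant C\e^{-\nu N},
\end{equation}
with $C$ independent of $n$. A subsequence of $\hat\phi_n$ converges to the required curve. The distance between two integral curves obeys $\mathcal D(N)\geqslant\e^{-\beta N}\mathcal D(0)$, so this curve is unique.

To prove (c), note that if $\Delta(0)=0$, the solution satisfies~(\ref{flow}) at all times by uniqueness. If $\Delta(0)>0$, then~(\ref{Delta}) and $\Delta\leqslant\sqrt6$ imply $\int_{-\infty}^0r\,dN<\infty$. Since $r'$ is bounded, $r\to0$ as $N\to-\infty$. Then~(\ref{r}) gives $\epsilon\to3$. Theorem~\ref{T4} is proved.

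\section{Examples}
\label{sec7}

\subsection{Models with a given potential}

For fixed $\mu$, condition~(\ref{eta}) is preserved under sums with positive coefficients. On a flat target space, Theorem~\ref{T2} therefore covers
\begin{equation}
V=\sum_i\Lambda_i\,\e^{\ip{c_i}{\phi}},\qquad\Lambda_i>0,\qquad|c_i|^2\leqslant\frac23,
\end{equation}
for any finite number of fields and exponentials, with no relation imposed between the vectors $c_i$.

An $f(R)$ model with one additional scalar field has the target metric $d\psi^2+\e^{-\sqrt{2/3}\,\psi}d\chi^2$~\cite{CFPSV}. This is the hyperbolic plane with $\kappa=-1/6$, and
\begin{equation}
\mu_*(-1/6)=\frac{86-8\sqrt{70}}{27}\approx0.706 .
\end{equation}
Every positive Einstein-frame potential with $\nabla^2V\leqslant\mu_*Vh$ has an attracting two-parametric set of first-order solutions. By Theorem~\ref{T3}, the constant is optimal for this target space.

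\subsection{Reconstructed models}

Suppose that a smooth function on $M$ is bounded below and that its Hessian is bounded above by a multiple of $h$. After adding a sufficiently large constant $C_W$, we get a function $W>0$ with $2\nabla^2W\leqslant\beta Wh$ and $\beta<1$. By~(\ref{grad}) we can take $\eb=\beta$. All parts of Theorem~\ref{T4} then apply to the potential defined by~(\ref{HJ}). When such a $W$ and a complete positive metric belong to the class of~\cite{CFPSV}, the solutions found there in quadratures give the late-time behaviour of every expanding solution.

As an explicit case, take the model of Section~VI of~\cite{CFPSV}:
\begin{equation}
h=C_1\frac{d\psi^2}{\psi^2}+C_2\frac{d\chi^2}{\chi^2},\qquad W=C_W-Y_1\psi^{m_1}-Y_2\chi^{m_2},
\end{equation}
with $\psi,\chi>0$, $C_i>0$, $Y_i<0$, $m_i\neq0$ and $C_W\geqslant0$. The metric is flat and complete. Its first-order solutions have
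\begin{equation}
H=C_W+\frac{C_1}{2m_1^2(t-t_1)}+\frac{C_2}{2m_2^2(t-t_2)} .
\end{equation}
In Cartesian coordinates, $W-C_W$ is a sum of two exponentials. So we can take $\beta=\eb=2c^2$, where $c^2=\max_i m_i^2/C_i$. If $c^2<1/2$, every expanding solution approaches exactly one of these explicit solutions with an error $O(a^{-(3-4c^2)})$.

\section{CONCLUSIONS}
\label{sec8}

We have extended the superpotential method from reconstructed models to CCMs with a given potential and any complete Riemannian target space. A global Lipschitz superpotential exists exactly when the function $\Phi$ in~(\ref{Wstar}) is finite. For $V>0$, the inequality $V_{;AB}\leqslant\mu_*(\kappa)Vh_{AB}$ makes it continuously differentiable. The model then has a $K$-parametric set of exact first-order solutions that covers the target space. Every other expanding solution starts from kinetic domination and is attracted to this set.

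For one field, and for $\kappa\leqslant-3/8$, the threshold $3/4$ is the local bound $m^2\leqslant9H^2/4$ at a de Sitter point. Imposed everywhere, it is thus sufficient for a global superpotential. For $K\geqslant2$ and $-3/8<\kappa\leqslant0$ the true threshold is strictly smaller.

The superpotential $W_*$ is given by a variational formula, and we do not claim that its flow is integrable in quadratures. The results concern homogeneous spatially flat solutions and do not cover phantom fields. For $\kappa>0$ we have shown that~(\ref{mustar}) is sufficient, but not that it is optimal.

\end{document}
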